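\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A kernel with fewer than $2k$ vertices for dual colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that, for every constant $c$, the problem of deciding whether an
  $n$-vertex graph is $(n-k)$-colourable has a kernel with $2k-c$ vertices.
  This improves the bound $(2+\varepsilon)k$ of Li et al.
  Unless $\mathrm{FPT}=\mathrm{W}[1]$, it is best possible among kernels that
  only delete vertices.
\end{abstract}
\maketitle

\section{Introduction}

Chor, Fellows and Juedes~\cite{CFJ04} studied the following problem, now known
as \textsc{Dual Colouring}: given a graph $G$ on $n$ vertices and an integer
$k$, decide whether $\chi(G)\leq n-k$.
A \emph{kernel with $g(k)$ vertices} is a polynomial-time algorithm that either
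solves the instance $(G,k)$, or returns an instance $(G',k')$ with the same
answer such that $k'\leq k$ and $|V(G')|\leq g(k)$.
We call the kernel \emph{induced} if it always obtains $G'$ from $G$ by deleting
vertices.

The kernel of~\cite{CFJ04}, one of the original applications of crown
decompositions, is induced and has $3k-3$ vertices.
Li, Ding, Yang and Rong~\cite{LDYR21} lowered the bound to $(2+\varepsilon)k$
for every fixed $\varepsilon>0$; see also the survey~\cite{JMR23}.
As far as we know, it has remained open whether one can reach $2k$, the bound
that the theorem of Nemhauser and Trotter~\cite{NT75} gives for
\textsc{Vertex Cover}.
We show that one can, and we determine how much further an induced kernel can go.

\begin{theorem}
  \label{thm:upper}
  For every integer $c\geq 1$, \textsc{Dual Colouring} has an induced kernel
  with $2k-c$ vertices.
\end{theorem}

\begin{theorem}
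  \label{thm:lower}
  Let $f\colon\mathbb N\to\mathbb N$ be computable, non-decreasing and unbounded.
  If \textsc{Dual Colouring} has an induced kernel with $2k-f(k)$ vertices, then
  $\mathrm{FPT}=\mathrm{W}[1]$.
\end{theorem}

For \textsc{Vertex Cover}, Soleimanfallah and Yeo~\cite{SY11} obtained $2k-c$ by
solving the instances close to the threshold $2k$ exactly, and we use the same
device.
Lampis~\cite{Lam11} improved their bound to $2k-c\log k$, and
Theorem~\ref{thm:lower} rules out such an improvement here.
Its proof iterates a hypothetical kernel, as do the lower bounds of Chen, Flum
and M\"uller~\cite{CFM11}.
It says nothing about kernels that are not induced.

The threshold $2k$ is related to Gallai's theorem~\cite{Gal63} that a
vertex-critical graph $G$ with a connected complement has at least $2\chi(G)-1$
vertices.
Stehl\'ik~\cite{Ste19} extended this theorem to digraphs, and
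Seb\H o~\cite{Seb19}, who also discussed its algorithmic side, to hereditary
hypergraphs.
We use Stehl\'ik's technique of applying the Gallai--Edmonds Theorem to the
colour classes of size at most two.
In~\cite{Ste19} it is applied to an optimal colouring, which a kernel cannot
afford to compute.
We show that it is enough to minimise the number of singleton classes,
regardless of the number of colours.
That is a problem of packing edges and triangles, and it was solved by
Cornu\'ejols, Hartvigsen and Pulleyblank~\cite{CHP82} and by Hell and
Kirkpatrick~\cite{HK84}.
We include proofs of the facts that we need from these papers.

\section{The proofs}

We regard a \emph{colouring} of a graph $G=(V,E)$ as a partition of $V$ into
independent sets, called its \emph{classes}.
It is \emph{optimal} if it has $\chi(G)$ classes, and \emph{full} if none of its
classes is a singleton.
In particular, the graph with no vertices has a full colouring.
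We write $\overline G$ for the complement of $G$.

A graph $H$ is \emph{factor-critical} if $H-v$ has a perfect matching for every
vertex $v$; such a graph is connected and has odd order.
For any graph $H$, let $D(H)$ consist of the vertices that some maximum matching
leaves uncovered, and let $A(H)$ consist of their neighbours outside $D(H)$.
Both sets can be computed in polynomial time with Edmonds' matching
algorithm~\cite{Edm65}.
We need the following description of the maximum
matchings~\cite[Theorem~3.2.1]{LP86}.

\begin{theorem}[The Gallai--Edmonds Theorem]
  \label{thm:ge}
  Let $H$ be a graph, and put $D=D(H)$ and $A=A(H)$. Then
  \begin{enumerate}
    \item the components of $H[D]$ are factor-critical;
    \item each maximum matching of $H$ consists of a perfect matching of
      $H-(A\cup D)$, a matching covering all but one vertex in each component
      of $H[D]$, and $|A|$ edges joining $A$ to distinct components of $H[D]$.
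  \end{enumerate}
\end{theorem}

Given a colouring $\mathcal P$ of $G$, let $U$ be the union of its classes of
size at most two, and put
\[
  H=\overline G[U],\qquad D=D(H),\qquad A=A(H),\qquad C=V\setminus(A\cup D).
\]
Let $D_1,\ldots,D_r$ be the vertex sets of the components of $H[D]$.
We say that $\mathcal P$ is \emph{reduced} if
\begin{itemize}
  \item[(R1)] its classes of size two form a maximum matching of $H$;
  \item[(R2)] no edge of $\overline G$ joins $D$ to $V\setminus U$;
  \item[(R3)] no $D_i$ contains an independent set $T$ of $G$ such that $|T|=3$
    and $\overline G[D_i\setminus T]$ has a perfect matching.
\end{itemize}
If $\mathcal P$ is reduced, then by (R2) each $D_i$ is the vertex set of a
component of $\overline G-A$.
By (R1) and Theorem~\ref{thm:ge}, the set $C$ is a union of classes of size at
least two, the set $A\cup D$ is a union of $\tfrac12(|D|+r)$ classes, and
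$\mathcal P$ has exactly $r-|A|$ singletons.

\begin{lemma}
  \label{lem:reduce}
  Any colouring can be turned into a reduced colouring in polynomial time,
  without increasing the number of classes.
\end{lemma}

\begin{proof}
  Every matching of $H$ defines a colouring of $G[U]$, whose classes are its
  edges and its uncovered vertices.
  If (R1) fails, recolour $U$ according to a maximum matching.

  Suppose that (R1) holds and that $\overline G$ has an edge $uv$ with $u\in D$
  and $v\notin U$.
  Recolour $U$ according to a maximum matching that leaves $u$ uncovered, and
  move $v$ into the class $\{u\}$.
  The former class of $v$ retains at least two vertices.

  Finally, suppose that (R1) holds and that (R3) fails for $T\subseteq D_i$.
  Recolour $U$ according to a maximum matching that leaves a vertex of $D_i$
  uncovered.
  By Theorem~\ref{thm:ge}, the set $D_i$ is now a union of $\tfrac12(|D_i|+1)$
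  classes, one of which is a singleton.
  Replace them by $T$ and the edges of a perfect matching of
  $\overline G[D_i\setminus T]$.

  Each of these steps can be found in polynomial time, lowers the number of
  singletons, and does not raise the number of classes.
  So we reach a reduced colouring after at most $|V|$ steps.
\end{proof}

The next lemma shows that (R3) determines the chromatic number of $G[D_i]$.
The second half of its proof establishes a fact from~\cite{CHP82,HK84}.

\begin{lemma}
  \label{lem:triple}
  If $\overline G$ is factor-critical and $\chi(G)<\tfrac12(|V|+1)$, then $G$
  has an independent set $T$ of size three such that $\overline G-T$ has a
  perfect matching.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:reduce}, $G$ has a reduced optimal colouring $\mathcal P$.
  Suppose that $\mathcal P$ has a singleton, so that $r>|A|$.
  If there were a vertex $a\in A$, then a perfect matching of $\overline G-a$
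  would join the odd sets $D_1,\ldots,D_r$ to $r$ distinct vertices of $A$,
  which is impossible.
  Hence $A=\emptyset$, and as $\overline G$ is connected, $D_1=V$.
  But then $\mathcal P$ has $\tfrac12(|V|+1)$ classes, a contradiction.
  So $\mathcal P$ is full.

  Splitting its large classes, we obtain a colouring into pairs and triples.
  Let $\mathcal Q$ be such a colouring with as few triples as possible.
  Since $|V|$ is odd, $\mathcal Q$ has a triple $T$.
  Fix $v\in T$, let $M$ be a perfect matching of $\overline G-v$, and let $M'$
  be the set of pairs of $\mathcal Q$.
  In the multigraph formed by $M$ and $M'$, the vertex $v$ is isolated, all
  other vertices of triples have degree one, and the remaining vertices have
  degree two.
  Thus the vertices of degree one are joined in pairs by alternating paths that
  begin and end with edges of $M$.

  If $\mathcal Q$ has a triple $T'\neq T$, then by parity one of these paths
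  joins $T'$ to a different triple.
  Remove the ends of the path from their triples, and use its $M$-edges as
  classes in place of its $M'$-edges.
  This eliminates two triples, contrary to the choice of $\mathcal Q$.
  Hence $M'$ is a perfect matching of $\overline G-T$.
\end{proof}

\begin{lemma}
  \label{lem:split}
  If $\mathcal P$ is a reduced colouring of $G$, then
  \begin{equation}
    \label{eq:split}
    \chi(G)=\chi(G[C])+\tfrac12(|D|+r),
  \end{equation}
  and no colouring of $G$ has fewer singletons than $\mathcal P$.
\end{lemma}

\begin{proof}
  Applying Lemma~\ref{lem:triple} to $G[D_i]$ and using (R3), we get
  \begin{equation}
    \label{eq:Di}
    \chi(G[D_i])\geq\tfrac12(|D_i|+1)\qquad\text{for }1\leq i\leq r.
  \end{equation}
  No independent set meets two of the sets $C,D_1,\ldots,D_r$, so
  \[
    \chi(G)\geq\chi(G-A)=\chi(G[C])+\sum_{i=1}^r\chi(G[D_i])
    \geq\chi(G[C])+\tfrac12(|D|+r).
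  \]
  An optimal colouring of $G[C]$, together with the classes of $\mathcal P$ in
  $A\cup D$, attains this bound.
  This proves~\eqref{eq:split}.

  Now take any colouring $\mathcal Q$ of $G$.
  By~\eqref{eq:Di}, no $D_i$ is a union of classes of size at least two.
  So each $D_i$ contains a singleton of $\mathcal Q$, or meets a class that is
  not contained in $D_i$.
  A class of the latter kind contains a vertex of $A$ and meets no $D_j$ with
  $j\neq i$.
  Therefore $\mathcal Q$ has at least $r-|A|$ singletons.
\end{proof}

Lemmas~\ref{lem:reduce} and~\ref{lem:split} have two consequences.
Starting from the colouring into singletons, we can test in polynomial time
whether a graph has a full colouring.
Starting from an optimal colouring, we see that a graph with a full colouring
has a full optimal colouring.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  Given $(G,k)$, compute a reduced colouring from the colouring into singletons,
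  and put
  \[
    G'=G[C],\qquad k'=k-|A\cup D|+\tfrac12(|D|+r),\qquad p=2k'-|C|.
  \]
  Then $k'\leq k$, and by~\eqref{eq:split} the instances $(G,k)$ and $(G',k')$
  have the same answer.
  If $p\geq c$, then $|C|\leq 2k-c$, and we return $(G',k')$.

  It remains to solve the instance when $p<c$.
  The condition $\chi(G')\leq|C|-k'$ can be rewritten as
  \begin{equation}
    \label{eq:goal}
    |C|-2\chi(G')\geq p.
  \end{equation}
  Since $G'$ has a full colouring, \eqref{eq:goal} holds if $p\leq 0$.
  So assume that $0<p<c$.

  For a family $\mathcal Z$ of disjoint independent sets of $G'$, let
  \[
    e(\mathcal Z)=\sum_{Z\in\mathcal Z}(|Z|-2).
  \]
  Call $\mathcal Z$ \emph{good} if its members have size at least two,
  $e(\mathcal Z)\geq p$, and $G'-\bigcup\mathcal Z$ has a full colouring.
  A good family extends to a full colouring $\mathcal Q$ of $G'$ with
  $|C|-2|\mathcal Q|=e(\mathcal Q)\geq p$, which implies~\eqref{eq:goal}.
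  Conversely, if~\eqref{eq:goal} holds, then a full optimal colouring of $G'$
  is a good family.

  Consider a good family $\mathcal Z$ that covers as few vertices as possible.
  It has no member of size two, since such a member could be discarded.
  Moreover, $e(\mathcal Z)\leq p+1$, for otherwise the family would stay good
  after discarding a member of size three, or after removing two vertices from
  a larger member.
  As $|Z|\leq 3(|Z|-2)$ whenever $|Z|\geq 3$, the family covers at most
  $3(p+1)\leq 3c$ vertices.
  There are only polynomially many families that cover at most $3c$ vertices,
  and we can test in polynomial time whether each of them is good.
  Hence we can decide~\eqref{eq:goal} in polynomial time.
\end{proof}

So far we have used only that independent sets can be recognised in polynomial
time, include all single vertices, and are closed under taking subsets.
Theorem~\ref{thm:upper} therefore holds for any notion of a colour class with
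these properties, with $\overline G$ read as the graph of admissible pairs.
In particular, it holds for the dichromatic number of digraphs and the chromatic
number of loopless hypergraphs.

The lower bound rests on a theorem of Lin~\cite{Lin18}.

\begin{theorem}[Lin]
  \label{thm:lin}
  Deciding whether a graph contains $K_{s,s}$ as a subgraph is
  $\mathrm{W}[1]$-hard when parameterised by $s$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  A \emph{request} $(F,t_1,t_2)$ consists of a bipartite graph $F$ with sides
  $P_1,P_2$ and two integers $t_1,t_2\geq 0$.
  It is \emph{feasible} if $F$ has a complete bipartite subgraph with $t_i$
  vertices in $P_i$ for $i=1,2$.
  A graph contains $K_{s,s}$ if and only if $(F,s,s)$ is feasible, where $F$ is
  its bipartite double cover.
  By Theorem~\ref{thm:lin}, it thus suffices to show that feasibility is
  fixed-parameter tractable in $t=t_1+t_2$.
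  A request is trivial unless $t\geq 1$ and $t_i\leq|P_i|$ for $i=1,2$, so
  assume these inequalities.

  For $i=1,2$, introduce a set $N_i=\{v^*:v\in P_i\}$ of new vertices and a set
  $W_i$ of $t_i$ further new vertices.
  Let $G$ be the graph on the union of the sets $P_i,N_i,W_i$ whose complement
  consists of the edges of $F$ together with, for $i=1,2$,
  \begin{itemize}
    \item all edges inside $P_i$,
    \item the edges $vv^*$ with $v\in P_i$, and
    \item all edges between $N_i$ and $W_i$.
  \end{itemize}
  Thus $P_1$ and $P_2$ are independent in $G$.
  An independent set of $G$ that meets $N_i\cup W_i$ is a single vertex, a pair
  $\{v,v^*\}$ with $v\in P_i$, or a pair with one vertex in $N_i$ and one in
  $W_i$.

  We first determine the chromatic number of an arbitrary induced subgraph $G'$
  of $G$.
  Let $P_i',N_i',W_i'$ be the intersections of $P_i,N_i,W_i$ with $V(G')$, and
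  put
  \begin{gather*}
    R_i=\{v\in P_i':v^*\in N_i'\},\qquad
    S=(P_1'\cup P_2')\setminus(R_1\cup R_2),\\
    b_i=\max\{|N_i'|,|W_i'|\},\qquad a_i=b_i-|W_i'|,\qquad b=b_1+b_2.
  \end{gather*}
  Call an independent set $Q\subseteq P_1'\cup P_2'$ \emph{sufficient} if
  $S\subseteq Q$ and $|R_i\setminus Q|\leq a_i$ for $i=1,2$.
  We claim that
  \begin{itemize}
    \item[(a)] $b\leq\chi(G')\leq b+2$;
    \item[(b)] $\chi(G')=b$ if and only if the empty set is sufficient;
    \item[(c)] $\chi(G')\leq b+1$ if and only if some set is sufficient.
  \end{itemize}

  If $X\subseteq R_i$ and $|X|\leq a_i$, then $X\cup N_i'\cup W_i'$ can be
  partitioned into $b_i$ classes: pair each $v\in X$ with $v^*$, and pair the
  rest of $N_i'$ with $W_i'$ as far as possible.
  This gives the upper bound in (a) and the `if' parts of (b) and (c).

  In the other direction, take a colouring of $G'$, and let $m_i$ be the number
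  of its classes that meet $N_i'\cup W_i'$.
  No class is counted twice, and $m_i\geq b_i$, which completes (a).
  These $m_i$ classes contain at most $m_i-|W_i'|$ vertices of $P_1'\cup P_2'$,
  all of them in $R_i$, which completes (b).
  Now let the colouring have at most $b+1$ classes.
  If $m_1+m_2=b$, then the remaining class, or the empty set if there is none,
  is sufficient.
  Otherwise there is no remaining class, and by symmetry $m_1=b_1+1$ and
  $m_2=b_2$.
  Then $S=\emptyset$, $|R_1|\leq a_1+1$ and $|R_2|\leq a_2$, so some subset of
  $R_1$ with at most one vertex is sufficient.
  This completes (c).

  If $S$ is not independent, then no set is sufficient.
  Otherwise, let $F'$ be the subgraph of $F$ induced by the vertices
  $v\in R_1\cup R_2$ for which $S\cup\{v\}$ is independent in $G$, and let
  $t_i'=\max\{|R_i|-a_i,0\}$.
  Then (c) says that
  \begin{equation}
    \label{eq:request}
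    \chi(G')\leq b+1\quad\text{if and only if}\quad
    (F',t_1',t_2')\text{ is feasible}.
  \end{equation}
  Since $|R_i|\leq b_i$, we have $t_i'\leq|W_i'|\leq t_i$.
  If $G'$ omits a vertex of $W_i$, then $t_i'<t_i$, and if it omits $v$ or $v^*$,
  then $v\notin V(F')$.
  Hence, whenever $G'\neq G$,
  \begin{equation}
    \label{eq:progress}
    t_1'+t_2'\leq t\qquad\text{and}\qquad|V(F')|+t_1'+t_2'<|V(F)|+t.
  \end{equation}

  For $G'=G$ we have $b=|V(F)|$ and $(F',t_1',t_2')=(F,t_1,t_2)$.
  The graph $G$ has $n=2|V(F)|+t$ vertices.
  So if we put $k=|V(F)|+t-1$, then $n=2k+2-t$, and by~\eqref{eq:request} the
  given request is feasible if and only if $\chi(G)\leq n-k$.

  If $f(k)<t$, then $|V(F)|\leq k<\min\{j:f(j)\geq t\}$.
  This is a computable, non-decreasing function of $t$, and we decide the request
  by exhaustive search.
  If $f(k)\geq t$, we run the kernel on $(G,k)$.
  Unless it solves the instance, it returns an instance $(G',k')$ in which $G'$
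  is an induced subgraph of $G$ with at most $2k-t<n$ vertices.
  By (a)--(c) and~\eqref{eq:request}, we can in polynomial time either solve
  $(G',k')$, or turn it into an equivalent request
  satisfying~\eqref{eq:progress}.
  In the latter case we start again with the new request.

  By~\eqref{eq:progress}, there are at most $|V(F)|+t$ rounds, each of them takes
  polynomial time, and the parameter never grows.
  Exhaustive search is used at most once.
  Thus feasibility is fixed-parameter tractable, and
  $\mathrm{FPT}=\mathrm{W}[1]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFM11}
Y.~Chen, J.~Flum, and M.~M\"uller.
Lower bounds for kernelizations and other preprocessing procedures.
\emph{Theory Comput. Syst.}, 48:803--839, 2011.

\bibitem{CFJ04}
B.~Chor, M.~Fellows, and D.~Juedes.
Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps.
In \emph{Graph-Theoretic Concepts in Computer Science (WG 2004)}, volume 3353 of
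\emph{Lecture Notes in Comput. Sci.}, pages 257--269. Springer, 2004.

\bibitem{CHP82}
G.~Cornu\'ejols, D.~Hartvigsen, and W.~Pulleyblank.
Packing subgraphs in a graph.
\emph{Oper. Res. Lett.}, 1:139--143, 1982.

\bibitem{Edm65}
J.~Edmonds.
Paths, trees, and flowers.
\emph{Canad. J. Math.}, 17:449--467, 1965.

\bibitem{Gal63}
T.~Gallai.
Kritische Graphen II.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 8:373--395, 1963.

\bibitem{HK84}
P.~Hell and D.~G. Kirkpatrick.
Packings by cliques and by finite families of graphs.
\emph{Discrete Math.}, 49:45--59, 1984.

\bibitem{JMR23}
A.~Jacob, D.~Majumdar, and V.~Raman.
Expansion lemma -- variations and applications to polynomial-time preprocessing.
arXiv:2303.02687, 2023.

\bibitem{Lam11}
M.~Lampis.
A kernel of order $2k-c\log k$ for vertex cover.
\emph{Inform. Process. Lett.}, 111:1089--1091, 2011.

\bibitem{LDYR21}
W.~Li, Y.~Ding, Y.~Yang, and G.~Rong.
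A $(2+\epsilon)k$-vertex kernel for the dual coloring problem.
\emph{Theoret. Comput. Sci.}, 868:6--11, 2021.

\bibitem{Lin18}
B.~Lin.
The parameterized complexity of the $k$-biclique problem.
\emph{J. ACM}, 65(5):Article 34, 2018.

\bibitem{LP86}
L.~Lov\'asz and M.~D. Plummer.
\emph{Matching Theory}.
North-Holland, Amsterdam, 1986.

\bibitem{NT75}
G.~L. Nemhauser and L.~E. Trotter, Jr.
Vertex packings: structural properties and algorithms.
\emph{Math. Programming}, 8:232--248, 1975.

\bibitem{Seb19}
A.~Seb\H o.
Color-critical graphs and hereditary hypergraphs.
arXiv:1910.11302, 2019.

\bibitem{SY11}
A.~Soleimanfallah and A.~Yeo.
A kernel of order $2k-c$ for Vertex Cover.
\emph{Discrete Math.}, 311:892--895, 2011.

\bibitem{Ste19}
M.~Stehl\'ik.
Critical digraphs with few vertices.
arXiv preprint, 2019.

\end{thebibliography}

\end{document}
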